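\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{The matrix Mahler problem for inertia ellipsoids:
the non-symmetric case and a reduction in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the matrix form of Mahler's problem for second moments,
proposed by Li, Wan and Zhang.
We show that the non-symmetric matrix inequality, with the simplex as extremal
body, is false in every dimension $n\ge24$.
For centrally symmetric bodies in $\R^3$ we obtain only a partial result.
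We reduce the conjecture to one explicit family of polytopes,
and we prove it for polytopes with at most eight vertices or at most eight facets.
\end{abstract}

\section{Introduction}

\subsection{The matrix Mahler conjecture}

Let $\K^n$ be the set of convex bodies in $\R^n$, and let $\K^n_0$ consist of
those with $K=-K$.
We write $|K|$ for the volume, $h_K$ for the support function and
$K^\circ=\{y;\ h_K(y)\le1\}$ for the polar body.
If $g$ is the centroid of $K$, the \emph{inertia matrix} of $K$ is
\[
 M(K):=\int_K(x-g)(x-g)^\top\,dx .
\]
For symmetric matrices, $A\succeq B$ means that $A-B$ is positive semidefinite.

Mahler's problem \cite{Ma} asks for the least value of $|K|\,|K^\circ|$.
Solutions in all dimensions, with and without symmetry, are given in the recent
preprints \cite{OA1,OA2}; we do not use them.
Li, Wan and Zhang proposed the following strengthening.

\begin{conjecture}[\cite{LWZ}, Conjecture 1]
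Every $K\in\K^n_0$ satisfies
\begin{equation}\label{eq:sym}
 M(K^\circ)\succeq c_n\,M(K)^{-1},\qquad c_n:=\frac{2^{2n+1}}{3\,(n+2)!}.
\end{equation}
\end{conjecture}

The cube and the cross-polytope give equality, and $c_3=16/45$.
The inequality \eqref{eq:sym} in dimension $n+1$ implies the symmetric Mahler
inequality in dimension $n$ \cite[Theorem 1.7]{LWZ}.
The opposite sharp bound, attained by ellipsoids, is deduced in \cite{LWZ} from
the proof of Ball's conjecture by B\"or\"oczky, Patsalos and Saroglou \cite{BPS}.
The conjecture is known for $n=2$ \cite[Theorem 1.3]{LWZ}, and in the following
case, which we shall need.

\begin{theorem}[\cite{LWZ}, Theorem 1.5]\label{thm:unc}
The inequality \eqref{eq:sym} holds for every linear image of an unconditional
convex body.
\end{theorem}

Non-symmetric versions are also formulated in \cite{LWZ}, in terms of
$K^s:=(K-s(K))^\circ$, where $s(K)$ is the Santal\'o point.
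The direct counterpart of \eqref{eq:sym}, normalized so that simplices give
equality, is the assertion that every $K\in\K^n$ satisfies
\begin{equation}\label{eq:nonsym}
 M(K^s)\succeq d_n\,M(K)^{-1},\qquad
 d_n:=\frac{(n+1)^{n+1}}{(n!)^2\,(n+2)^2}.
\end{equation}
We show that it is false.

\begin{theorem}\label{thm:nonsym}
For every $n\ge24$, the prism over an $(n-1)$-dimensional simplex violates
\eqref{eq:nonsym}.
Moreover, if $d_n^*$ is the largest constant which can replace $d_n$ in
\eqref{eq:nonsym}, then
\[
 \limsup_{n\to\infty}\frac{d_n^*}{d_n}\le\frac{8}{3e}<1 .
\]
\end{theorem}

Thus the simplex, which minimizes the volume product, is not extremal for the
matrix problem in high dimensions.
The theorem concerns the matrix form only.
It makes no assertion about the weaker inequalities for the trace or the
determinant of $M(K)M(K^s)$.

\subsection{The three dimensional symmetric case}

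For $K\in\K^n_0$, let $\lambda(K)$ be the largest constant with
$M(K^\circ)\succeq\lambda(K)M(K)^{-1}$.
For a polytope $P\in\K^3_0$, let $V(P)$ and $F(P)$ be its numbers of vertices and
facets.
We call $P$ \emph{exceptional} if $V(P)=F(P)\ge10$, every facet has three or four
vertices, and every vertex lies in three or four facets.

\begin{theorem}\label{thm:red}
Let $m\ge6$, and let $\mathcal P_m$ be the set of polytopes in $\K^3_0$ with at
most $m$ vertices or at most $m$ facets.
Then $\lambda$ attains its minimum on $\mathcal P_m$.
This minimum either equals $16/45$ or is attained at an exceptional polytope.
\end{theorem}

\begin{corollary}\label{cor:red}
Let $n=3$.
\begin{enumerate}
\item[\rm(i)] The inequality \eqref{eq:sym} holds for every polytope in $\K^3_0$
with at most eight vertices or at most eight facets.
\item[\rm(ii)] It holds for all $K\in\K^3_0$ if and only if it holds for all
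exceptional polytopes.
\end{enumerate}
\end{corollary}

Part (i) covers all central hyperplane sections of the four dimensional cube and
their polars.
We have not been able to treat the exceptional polytopes, so the symmetric
conjecture is \emph{not} settled here, even for $n=3$.

\subsection{Organization of the paper and our method}

Theorem \ref{thm:nonsym} is proved in Section \ref{sec:nonsym} by an explicit
computation.

In Section \ref{sec:conv} we move the vertices of a polytope along a fixed
direction $\theta$.
We show that $u^\top M(K^\circ)^{-1}u$ is a convex function of time whenever
$u\perp\theta$.
The corresponding fact for $|K^\circ|^{-1}$ is due to Campi and Gronchi \cite{CG}.
The new difficulty is that the linear form in the second moment changes sign.
We overcome it by balancing the contributions of the two signs.
This device was used by Hadwiger \cite{Ha} for moments of Minkowski sums, and by
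Meyer and Reisner \cite{MR} for polars at the Santal\'o point.

In Section \ref{sec:three} we combine this convexity with the admissible shadow
systems of Chen, Li, Xi and Xu \cite{CLXX1,CLXX2}.
The notion of an admissible speed and the count by Euler's formula are theirs.
For the volume product the direction $\theta$ is free, whereas here it must lie
in a prescribed plane.
The exceptional polytopes are those for which this restriction makes the count
fail.

\section{The non-symmetric case}\label{sec:nonsym}

For a convex body $K$ with centroid at the origin, put
\[
 I_u(K):=\int_K(u\cdot x)^2\,dx=u^\top M(K)u .
\]
For a positive definite matrix $A$ and $u\ne0$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:cs}
 \min_{v:\ u\cdot v=1}v^\top Av=\frac1{u^\top A^{-1}u}.
\end{equation}
Also, $A\succeq cB^{-1}$ is equivalent to $B\succeq cA^{-1}$ for positive definite
$A,B$ and $c>0$.
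Suppose that both $K$ and $K^\circ$ have their centroids at the origin.
It follows that
\begin{equation}\label{eq:equiv}
 M(K^\circ)\succeq c\,M(K)^{-1}
 \iff I_u(K)\,I_v(K^\circ)\ge c\ \text{ whenever }u\cdot v=1 .
\end{equation}

We first check the normalization of \eqref{eq:nonsym}.
Let $\Delta_n$ be the regular simplex with vertices $p_0,\dots,p_n$, where
$|p_i|^2=n$ and $p_i\cdot p_j=-1$ for $i\ne j$.
Then $\Delta_n^\circ=-\Delta_n$ and
\[
 |\Delta_n|=\frac{(n+1)^{(n+1)/2}}{n!},\qquad
 M(\Delta_n)=\frac{|\Delta_n|}{(n+1)(n+2)}\sum_ip_ip_i^\top
 =\frac{|\Delta_n|}{n+2}\,\mathrm{Id}.
\]
Hence $M(\Delta_n)M(\Delta_n^\circ)=d_n\,\mathrm{Id}$.

\begin{proof}[Proof of Theorem \ref{thm:nonsym}]
Let $K=\Delta_{n-1}\times[-1,1]$.
The origin is the only point fixed by all symmetries of $K$.
It is therefore the Santal\'o point of $K$ and the centroid of both $K$ and
$K^\circ$.
The section of $K^\circ$ at height $s\in[-1,1]$ is $(1-|s|)\Delta_{n-1}^\circ$.
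With $e_n$ the last coordinate vector, we get
\begin{align*}
 I_{e_n}(K)&=\frac23\,|\Delta_{n-1}|,\\
 I_{e_n}(K^\circ)&=2|\Delta_{n-1}^\circ|\int_0^1s^2(1-s)^{n-1}\,ds
 =\frac{4\,|\Delta_{n-1}^\circ|}{n(n+1)(n+2)} .
\end{align*}
Since $|\Delta_{n-1}|\,|\Delta_{n-1}^\circ|=n^{n+2}/(n!)^2$, we obtain, with
$k=n+1$,
\[
 r_n:=\frac{I_{e_n}(K)\,I_{e_n}(K^\circ)}{d_n}
 =\frac83\Bigl(1+\frac1k\Bigr)\Bigl(1-\frac1k\Bigr)^{k}.
\]
By \eqref{eq:equiv} we have $d_n^*/d_n\le r_n$, and $r_n\to8/(3e)$.

It remains to show that $r_n<1$ for $k\ge25$.
The series of the logarithm gives
\[
 \log\Bigl(1+\frac1k\Bigr)\le\frac1k-\frac1{2k^2}+\frac1{3k^3},\qquad
 k\log\Bigl(1-\frac1k\Bigr)\le-1-\frac1{2k}-\frac1{3k^2}-\frac1{4k^3}.
\]
Thus, for $k\ge3$,
\[
 \log r_n\le\log\frac83-1+\frac1{2k}-\frac5{6k^2}+\frac1{12k^3}
 \le\log\frac83-1+\frac1{2k}-\frac4{5k^2}.
\]
The function $\frac1{2k}-\frac4{5k^2}$ decreases for $k\ge4$ and equals $0.01872$
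at $k=25$.
Since $1-\log(8/3)>0.019$, the proof is complete.
\end{proof}

\section{A convexity property of polar moments}\label{sec:conv}

\subsection{Preliminaries}

From now on, all bodies are centrally symmetric.
Put
\[
 N_u(K):=u^\top M(K^\circ)^{-1}u .
\]
By \eqref{eq:cs} and \eqref{eq:equiv},
\begin{equation}\label{eq:lambda}
 \lambda(K)=\min_{u\cdot v=1}I_u(K)I_v(K^\circ)
 =\min_{u\ne0}\frac{I_u(K)}{N_u(K)} .
\end{equation}
Hence $\lambda$ is continuous, invariant under $GL(n)$, and satisfies
$\lambda(K^\circ)=\lambda(K)$.

We use the following case of the Borell--Brascamp--Lieb inequality \cite{Bo,BL}.

\begin{proposition}\label{prop:bbl}
Let $J$ be an interval and let $G\ge0$ be a function on $J\times\R^{n-1}$ such that
$G^{-1/n}$ is convex, with the value $+\infty$ where $G=0$.
If the integrals $\int G(t,y)\,dy$ are positive and finite, then their reciprocal
is a convex function of $t$.
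\end{proposition}

\subsection{Convexity along shadow systems}

Let $\theta$ be a unit vector and let $x_1,\dots,x_k\in\R^n$.
Given $\alpha_1,\dots,\alpha_k\in\R$, set
\[
 K_t:=\conv\{\pm(x_i+t\alpha_i\theta);\ 1\le i\le k\}.
\]

\begin{proposition}\label{prop:conv}
Suppose that $K_t$ has interior points for all $t$ in an interval $J$.
If $u\ne0$ and $u\cdot\theta=0$, then $t\mapsto N_u(K_t)$ is convex on $J$.
\end{proposition}

\begin{proof}
Let $H=\{y;\ y\cdot\theta=1\}$.
On $H$ we have
\[
 h_t(y):=h_{K_t}(y)=\max_i|x_i\cdot y+t\alpha_i|,
\]
which is positive and jointly convex in $(t,y)$.
Integrating along the lines joining the origin to $H$, we get
\begin{equation}\label{eq:slice}
 I_v(K_t^\circ)=\frac2{n+2}\int_H(v\cdot y)^2\,h_t(y)^{-n-2}\,dy .
\end{equation}

Let $t_0=(1-\tau)t_-+\tau t_+$, where $t_-<t_+$ are in $J$ and $0<\tau<1$.
By \eqref{eq:cs}, there is $v$ with $u\cdot v=1$ and
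$I_v(K_{t_0}^\circ)=1/N_u(K_{t_0})$.
Since $u\cdot\theta=0$, the function $v\cdot y$ is not constant on $H$.
For $c\in\R$ define
\[
 A(t,c):=\frac2{n+2}\int_H\frac{(v\cdot y+c)_+^2}{h_t(y)^{n+2}}\,dy,\qquad
 B(t,c):=\frac2{n+2}\int_H\frac{(v\cdot y+c)_-^2}{h_t(y)^{n+2}}\,dy .
\]
These integrals are positive and finite.
We have $u\cdot(v+c\theta)=1$, so \eqref{eq:slice} and \eqref{eq:cs} give
\begin{equation}\label{eq:sum}
 A(t,c)+B(t,c)=I_{v+c\theta}(K_t^\circ)\ge\frac1{N_u(K_t)},
\end{equation}
with equality at $(t,c)=(t_0,0)$.

For fixed $t$, the ratio $A(t,c)/B(t,c)$ is continuous and increases from $0$ to
$\infty$ with $c$.
Put $c(t)=\kappa(t-t_0)$.
As $\kappa$ runs through $\R$, the ratio at $(t_+,c(t_+))$ increases from $0$ to
$\infty$, while the ratio at $(t_-,c(t_-))$ decreases from $\infty$ to $0$.
We choose $\kappa$ so that the two ratios agree.
Then there are $\rho\in(0,1)$ and $S_\pm>0$ with
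\[
 A(t_\pm,c(t_\pm))=\rho S_\pm,\qquad B(t_\pm,c(t_\pm))=(1-\rho)S_\pm .
\]

The function $\ell(t,y)=v\cdot y+c(t)$ is affine.
The function $(a,b)\mapsto b\,(a/b)^{1+2/n}$ is convex on $(0,\infty)^2$ and
increasing in $a$.
Therefore
\[
 \bigl(\ell^2h_t^{-n-2}\bigr)^{-1/n}=|\ell|\,\bigl(h_t/|\ell|\bigr)^{1+2/n}
\]
is convex on each of the sets $\{\ell>0\}$ and $\{\ell<0\}$.
Applying Proposition \ref{prop:bbl} to each of them, we obtain
\[
 A(t_0,0)\ge\rho\Bigl(\frac{1-\tau}{S_-}+\frac\tau{S_+}\Bigr)^{-1},\qquad
 B(t_0,0)\ge(1-\rho)\Bigl(\frac{1-\tau}{S_-}+\frac\tau{S_+}\Bigr)^{-1}.
\]
We add these inequalities and use \eqref{eq:sum} at the three times. This yields
\[
 N_u(K_{t_0})\le\frac{1-\tau}{S_-}+\frac\tau{S_+}
 \le(1-\tau)N_u(K_{t_-})+\tau N_u(K_{t_+}).\qedhere
\]
\end{proof}

\section{The three dimensional case}\label{sec:three}

\subsection{Admissible speeds}

Let $P\in\K^3_0$ be a polytope and let $\theta$ be a unit vector.
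Following \cite{CLXX2}, we call an odd function $\alpha$ on the vertices of $P$ a
\emph{$\theta$-admissible speed} if, on every facet not parallel to $\theta$, it
is the restriction of an affine function.
These speeds form a vector space.
It contains the three dimensional space of restrictions of linear functions, which
we call \emph{trivial} speeds.
Put
\[
 P_t:=\conv\{x+t\alpha(x)\theta;\ x\text{ is a vertex of }P\}.
\]

\begin{lemma}\label{lem:move}
Let $u\ne0$ be orthogonal to $\theta$, and suppose that $P$ has a nontrivial
$\theta$-admissible speed.
Then one can choose such a speed and a closed interval $J\ne\R$, with $0$ in its
interior, so that the following hold.
\begin{enumerate}
\item[\rm(i)] For $t\in J$, we have $P_t\in\K^3_0$ and $I_u(P_t)=I_u(P)$.
\item[\rm(ii)] For $t\in J$, we have $V(P_t)\le V(P)$ and $F(P_t)\le F(P)$.
\item[\rm(iii)] At an endpoint of $J$, one of the inequalities in {\rm(ii)} is
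strict.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the projection of $P$ onto $\theta^\perp$, and write
\[
 P=\{x'+z\theta;\ x'\in D,\ g(x')\le z\le f(x')\}.
\]
The projections of the upper facets subdivide $D$ into cells on which $f$ is
affine.
An admissible speed $\alpha$ extends from the upper vertices to a continuous
function $\psi$ on $D$ which is affine on each of these cells.
The lower facets give a function $\chi$ in the same way.

The trivial speed $x\cdot\theta$ corresponds to $(\psi,\chi)=(f,g)$.
After subtracting a multiple of it, we may assume that $\alpha$ is nontrivial and
\begin{equation}\label{eq:norm}
 \int_D(u\cdot x')^2(\psi-\chi)\,dx'=0 .
\end{equation}

Let $J$ be the set of $t$ for which $f_t=f+t\psi$ is concave, $g_t=g+t\chi$ is
convex, and $g_t\le f_t$.
It is defined by finitely many affine inequalities in $t$, of two kinds.
\begin{enumerate}
\item[(a)] For each interior edge of the two subdivisions, the jump of the slope
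across that edge has the correct sign.
These inequalities are strict at $t=0$.
\item[(b)] At each vertex $d$ of $D$, we have $f_t(d)-g_t(d)\ge0$.
Such an inequality is strict at $t=0$ unless the fiber over $d$ is a single vertex
of $P$.
In that case its left-hand side vanishes identically.
\end{enumerate}
Thus $J$ is a closed interval with $0$ in its interior.

Suppose that $J=\R$.
Then all the affine functions in (a) and (b) are constant in $t$.
By (a), $\psi$ and $\chi$ are affine on $D$, and by (b) they coincide.
Every vertex of $P$ lies on an upper or a lower facet.
So $\alpha$ is the restriction of an affine function, and it is trivial because it
is odd.
This contradiction shows that $J\ne\R$.

For $t\in J$, the set $P_t$ is the region between the graphs of $g_t$ and $f_t$.
Since $u\perp\theta$, the condition \eqref{eq:norm} gives $I_u(P_t)=I_u(P)>0$.
In particular $P_t$ has interior points, which proves (i).

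Clearly $V(P_t)\le V(P)$.
Each upper or lower facet of $P_t$ projects onto a union of cells.
The remaining facets lie over edges of $D$.
If $P$ has no facet over an edge of $D$, then $f=g$ and $\psi=\chi$ on that edge,
so $P_t$ has none either.
This proves (ii).

At an endpoint of $J$, an inequality which was strict at $t=0$ becomes an
equality.
In case (a) two facets merge, and in case (b) two vertices merge.
This proves (iii).
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $\theta$ is parallel to a facet $G$ of $P$ with $q$ vertices.
Then the space of $\theta$-admissible speeds has dimension at least
\[
 \frac{F(P)-V(P)}2+q-1 .
\]
\end{lemma}

\begin{proof}
Write $V=V(P)$ and $F=F(P)$, and let $E$ be the number of edges.
The odd functions on the vertices form a space of dimension $V/2$.
A facet with $q_j$ vertices imposes at most $q_j-3$ linear conditions, and
opposite facets impose the same ones.
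By Euler's formula,
\begin{equation}\label{eq:euler}
 \sum_j(q_j-3)=2E-3F=2V-F-4 .
\end{equation}
The pair $\pm G$ imposes no condition.
So the dimension is at least
\[
 \frac V2-\frac{2V-F-4}2+(q-3).\qedhere
\]
\end{proof}

\subsection{Polytopes with eight vertices and eight facets}

\begin{lemma}\label{lem:eight}
Suppose that $P\in\K^3_0$ has $V(P)=F(P)=8$ and that each facet has at most four
vertices.
Then $P$ is a linear image of an unconditional body.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, $P$ has exactly two pairs of quadrilateral facets.
Let $\pm x_1,\dots,\pm x_4$ be the vertices.
Up to a factor, there is a unique relation $\sum_ia_ix_i=0$.

A facet contains no pair of opposite vertices.
So a quadrilateral facet has vertices $\varepsilon_ix_i$ $(1\le i\le4)$, with
$\varepsilon_i=\pm1$.
The affine dependence among the vertices of a convex quadrilateral has two
positive and two negative coefficients.
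Hence all $a_i$ are nonzero, and we may assume that $a_i>0$ by changing the signs
of the $x_i$.
Each quadrilateral facet then satisfies $\sum_i\varepsilon_ia_i=0$, with exactly
two of the $\varepsilon_i$ positive.

After relabelling, the two pairs of quadrilaterals give
\[
 a_1+a_2=a_3+a_4,\qquad a_1+a_4=a_2+a_3 .
\]
Thus $a_1=a_3$ and $a_2=a_4$.
Put $w_1=(x_1+x_3)/2$, $w_2=(x_1-x_3)/2$ and $w_3=(x_2-x_4)/2$.
Then $(x_2+x_4)/2=-(a_1/a_2)w_1$, and the vertices of $P$ are
\[
 \pm w_1\pm w_2,\qquad \pm\frac{a_1}{a_2}\,w_1\pm w_3 .
\]
The vectors $w_1,w_2,w_3$ span $\R^3$, and $P$ is unconditional in this basis.
\end{proof}

\subsection{Proof of the reduction theorem}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Every member of $\mathcal P_m$ has a linear image $P$ with
$B\subset P\subset\sqrt3B$, where $B$ is the Euclidean unit ball.
Such members form a compact set, so $\lambda$ attains its minimum on
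$\mathcal P_m$.
Among all minimizers, choose $P$ with the least value of $V(P)+F(P)$.
Then $P^\circ$ is a minimizer with the same property.

By \eqref{eq:lambda}, there is $u\ne0$ with $\lambda(P)=I_u(P)/N_u(P)$.
We claim that, for every $\theta\perp u$, all $\theta$-admissible speeds are
trivial.
Otherwise, take $P_t$ and $J$ from Lemma \ref{lem:move}.
For $t\in J$ we have $P_t\in\mathcal P_m$, and therefore
\begin{equation}\label{eq:chain}
 \frac{I_u(P)}{N_u(P_t)}\ge\lambda(P_t)\ge\lambda(P)=\frac{I_u(P)}{N_u(P)} .
\end{equation}
By Proposition \ref{prop:conv}, the function $N_u(P_t)$ is convex on $J$.
By \eqref{eq:chain}, it has a maximum at the interior point $t=0$, so it is
constant.
Then \eqref{eq:chain} shows that every $P_t$ with $t\in J$ is a minimizer.
At an endpoint of $J$ this contradicts the choice of $P$, and the claim follows.

Let $G$ be any facet of $P$, with $q$ vertices.
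Two planes through the origin in $\R^3$ contain a common line.
So there is a unit vector $\theta\perp u$ parallel to $G$.
The claim and Lemma \ref{lem:count} give
\begin{equation}\label{eq:final}
 \frac{F(P)-V(P)}2+q\le4 .
\end{equation}
The same argument applies to $P^\circ$.
After exchanging $P$ and $P^\circ$ if necessary, we assume that $F(P)\ge V(P)$.

Suppose first that all facets of $P$ are triangles.
Then $F(P)=2V(P)-4$, and \eqref{eq:final} gives $V(P)\le6$.
Hence $P$ is an octahedron and $\lambda(P)=16/45$.

Otherwise, \eqref{eq:final} forces $F(P)=V(P)$ and shows that every facet has at
most four vertices.
By \eqref{eq:final} for $P^\circ$, every vertex of $P$ lies in at most four facets.
The number $V(P)$ is even, and it is not six because $P$ is not an octahedron.
If $V(P)\ge10$, then $P$ is exceptional.
If $V(P)=8$, then $\lambda(P)\ge16/45$ by Lemma \ref{lem:eight} and
Theorem \ref{thm:unc}.
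In this case equality holds, since the octahedron belongs to $\mathcal P_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:red}]
The set $\mathcal P_8$ contains no exceptional polytope, which gives (i).
If $\lambda\ge16/45$ on all exceptional polytopes, then Theorem \ref{thm:red}
gives the same bound on every $\mathcal P_m$.
Polytopes are dense in $\K^3_0$ and $\lambda$ is continuous, so (ii) follows.
\end{proof}

\end{document}
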